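\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\par\vspace{.1in}\noindent\emph{Proof of Claim:}\space}{\hfill$\maltese$\vspace{.1in}}

\def\C{\mathcal C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\GG{\mathbb G}
\def\QQ{\mathbb Q}
\def\UU{\mathbb U}
\def\ZZ{\mathbb Z}
\def\g{\mathfrak g}
\def\cont{\mathfrak c}
\def\ccm{\operatorname{CCM}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
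\def\tp{\operatorname{tp}}
\def\Gal{\operatorname{Gal}}
\def\Mer{\operatorname{Mer}}
\def\Vect{\operatorname{Vect}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Pic{\operatorname{Pic}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\Ad{\operatorname{Ad}}
\def\ab{\mathrm{ab}}
\def\ad{\mathrm{ad}}

\title[Absolute Galois groups]{Absolute Galois groups\\ in bimeromorphic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The absolute Galois theory of a compact complex manifold is here studied, via the vector spaces definable over its generic point in the theory $\ccm$.
It is shown that Hilbert's Theorem~90 characterises algebraicity: a compact complex manifold is Moishezon if and only if every coherent sheaf on it has a meromorphic frame.
For K\"ahler surfaces of algebraic dimension zero, the connected linear absolute Galois group is determined up to isomorphism.
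For tori it is the identity component of a free proalgebraic group.
For K3 surfaces it has an explicit description depending on two integers.
As an application, all embedding problems for connected linear groups over these surfaces are decided.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
This article concerns compact complex manifolds up to bimeromorphic equivalence.
A Moishezon manifold is determined, up to this equivalence, by its field of meromorphic functions.
For a general~$X$ that field may be just~$\CC$, and a richer invariant is the tensor category $\Mer(X)$ of coherent sheaves and meromorphic homomorphisms.

Model theory supplies a Galois theory here.
In the theory $\ccm$ of compact complex spaces, algebraic geometry is the structure induced on a definable field~$\C$, and a type internal to~$\C$ has a binding group, which is algebraic.
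Moosa and Pillay~\cite{mp} propose these as the Galois groups of bimeromorphic geometry.
They construct examples, relate the linear ones to definable vector spaces, and point out that Hilbert's Theorem~90 can fail.
We take up the two questions that come next in any Galois theory: over which bases is there nothing to be gained beyond the classical theory, and what is the absolute Galois group when there is?

Fix a generic point~$b$ of~$X$.
When~$X$ has algebraic dimension zero, the linear binding groups over $\acl(b)$ form an inverse system, whose limit is a connected proalgebraic group that we denote by~$\GG$.
We write~$\cont$ for the cardinality of the continuum.
The main results are the following.

\medskip

(1)
We show that Hilbert's Theorem~90 fails over \emph{every} nonalgebraic manifold, in any dimension and with no K\"ahler hypothesis.

\begin{theorem}
\label{A}
A connected compact complex manifold~$X$ is Moishezon if and only if every coherent sheaf on~$X$ has a meromorphic frame.
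Equivalently, $X$ is Moishezon if and only if every $b$-definable $\GL_n(\C)$-torsor, for every~$n$, has a $b$-definable point.
\end{theorem}

This converse to GAGA appears as Theorem~\ref{h90} below.
For surfaces it follows from the work of B\u anic\u a and Le Potier~\cite{blp}.
A converse of a different kind, assuming that the derived category is saturated, is due to To\"en and Vaqui\'e~\cite{tv}.
We begin as Winkelmann~\cite{win} does in showing that every positive-dimensional compact complex manifold has a nontrivial vector bundle: if the tangent bundle is trivial then there is a Lie algebra to work with.
Our parallelism is only meromorphic (compare~\cite{bd}), so no Lie group acts, and irregular singularities appear.
The new step is to exclude them by rescaling their exponents.

\medskip

(2)
We compute~$\GG$ for all K\"ahler surfaces of algebraic dimension zero.
Below, $\DD(A)$ is the diagonalisable group with character group~$A$.

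\begin{theorem}
\label{B}
Suppose $X$ is a compact K\"ahler surface of algebraic dimension zero.
\begin{itemize}
\item[(a)]
If a finite cover of~$X$ is bimeromorphic to a torus, then~$\GG$ is the identity component of the free proalgebraic group on~$\cont$ generators.
\item[(b)]
Otherwise, a finite cover of~$X$ is bimeromorphic to a K3 surface in which the complement~$X^\circ$ of all curves is simply connected.
Set $\Lambda:=H_2(X^\circ,\ZZ)$, and let~$A$ be the Picard group of that surface modulo the classes of curves.
Then $\GG\cong\UU\rtimes R$, where
$$R=\Big(\DD(A\otimes\QQ)\times\prod_S\ \prod_{w:\Lambda\to Z(S)}S^{\cont}\Big)\Big/\widehat\Lambda,$$
$S$ ranges over the simply connected simple groups, the profinite completion~$\widehat\Lambda$ is embedded centrally, and~$\UU$ is the free prounipotent group on~$\cont$ copies of each irreducible representation of~$R$.
\end{itemize}
\end{theorem}

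This appears as Theorem~\ref{structure} and Corollary~\ref{free}.
It is the counterpart of Douady's theorem that the absolute Galois group of $\CC(t)$ is free~\cite{douady}, and of the theorem of Bachmayr, Harbater, Hartmann and Wibmer that its absolute differential Galois group is free~\cite{bhhw}.
In fact, the group in~(a) is isomorphic to the identity component of the latter.
The division into~(a) and~(b) is the model-theoretic one between nontrivial and trivial minimal types; see~\cite[Proposition~5.2]{ps}.

The closest earlier result is that of Verbitsky~\cite{verbitsky}, who used twistor families to show that the category of coherent sheaves on a generic K3 surface or two-dimensional torus does not depend on the complex structure.
Theorem~\ref{B} identifies the Tannaka group, and it requires no genericity.

\medskip

(3)
We decide every embedding problem for connected linear groups.
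In case~(b), a homomorphism $\rho:\GG\to H$ has a characteristic class $\tau(\rho):\Lambda\to\pi_1(H)$, and~$A$ is a subgroup of $\Hom(\Lambda,\ZZ)$.

\begin{theorem}
\label{C}
Suppose $H\to H'$ is a surjection of connected linear algebraic groups and $\rho':\GG\to H'$ is surjective.
In case~{\rm(a)}, $\rho'$ always lifts to a surjection $\GG\to H$.
In case~{\rm(b)}, it does so if and only if $\tau(\rho')$ lifts to a homomorphism $\Lambda\to\pi_1(H)$ whose transpose embeds the character group of~$H$ in~$A$.
\end{theorem}

This is proved in Section~\ref{sec:embedding}.

\medskip

(4)
To pass between the two languages we show, in Proposition~\ref{equiv}, that every definable vector space comes from a coherent sheaf.
This answers~\cite[Question~3.3]{mp}.

\medskip

We treat only linear Galois groups.
For connected groups this loses just a central subgroup, since the kernel of the largest linear quotient of a connected algebraic group is central.
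The ideas borrowed in the proofs are credited where they occur.

\bigskip
\section{Definable vector spaces revisited}
\label{sec:vect}

\noindent
We use the notation and the basic facts of~\cite[$\S\S$2--3]{mp}.
Throughout, $X$ is a connected compact complex manifold, $a(X)$ is its algebraic dimension, and~$b$ is a generic point of~$X$ in a sufficiently saturated model of $\ccm$.
A property holds at a \emph{general} point if it holds off a proper Zariski closed set, and at a \emph{very general} point if it holds off a countable union of such sets.

\medskip
\subsection{Coherent sheaves}
The objects of $\Mer(X)$ are the coherent sheaves on~$X$, and its arrows are the meromorphic homomorphisms, torsion being disregarded.
It is an abelian tensor category and a bimeromorphic invariant of~$X$.
Every object is isomorphic to a reflexive sheaf, and subobjects correspond to saturated subsheaves.

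Let $\Vect(B)$ be the category of $B$-definable $\C$-vector spaces and $B$-definable linear maps.
A coherent sheaf~$\E$ has a generic fibre $\E_b\in\Vect(b)$, namely the fibre at~$b$ of the linear space attached to~$\E^\vee$ as in~\cite[$\S$3.5]{mp}.

\begin{proposition}
\label{equiv}
The functor $\E\mapsto\E_b$ is an equivalence of tensor categories from $\Mer(X)$ to $\Vect(b)$.
\end{proposition}

\begin{proof}
By quantifier elimination, the $b$-definable elements of~$\E_b$ are the values of meromorphic sections.
Applying this to sheaves of homomorphisms shows that the functor is fully faithful.
Likewise, a $b$-definable subspace of~$\E_b$ gives a meromorphic section of a Grassmann bundle, and so is the generic fibre of a subsheaf.
It therefore suffices to embed the dual of a given $V\in\Vect(b)$ in some~$\F_b$.

Spread~$V$ out to a definable family $(V_x)$ of $r$-dimensional complex vector spaces, for general $x\in X$.
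Let $f:W\to X$ and $W'\to X$ be desingularisations of the loci of $(v,b)$ and $(e,b)$, where~$v$ is a generic vector and~$e$ a generic basis.
Both are fibre spaces.
Choose dense Zariski open sets $W^\circ$ and $W'^\circ$, submersive over~$X$, whose points over~$x$ are vectors in~$V_x$ and bases of~$V_x$, respectively.
The coordinates of a vector in a basis define a map $W^\circ\times_XW'^\circ\to\CC^r$.
Being definable, it is holomorphic on a dense Zariski open set.
Shrink~$W^\circ$ so that it lies in the projection of that set.
Then each point of~$W^\circ_x$ has a neighbourhood on which the coordinates in some basis are holomorphic.
Hence every linear form on~$V_x$ is holomorphic on~$W^\circ_x$.

After blowing up, $D:=W\setminus W^\circ$ is a divisor.
The linear forms on~$V_x$ are definable, and so meromorphic on~$W_x$.
Thus they lie in $H^0(W_x,\O(mD))$ for some~$m$.
By Baire's theorem, a single~$m$ works for a Zariski dense set of~$x$.
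Let $\F:=f_*\O(mD)$.
Its fibre at a general~$x$ is $H^0(W_x,\O(mD))$, and evaluation of these sections on~$W^\circ_x$ is uniformly definable.
The statement that each linear form on~$V_x$ agrees on~$W^\circ_x$ with a unique element of that fibre is first order in~$x$.
It holds on a Zariski dense set, and hence at~$b$.
As $W^\circ_x$ is dense in~$V_x$, this gives a $b$-definable linear embedding $V^\vee\to\F_b$.
\end{proof}

\medskip
\subsection{The absolute Galois group}
Suppose $a(X)=0$.
Let~$B$ be $\dcl(b)$ or $\acl(b)$, and let~$M$ be a prime model over~$B$.
Then $\C(M)=\CC$, as in the proof of~\cite[Lemma~4.3]{mp}.
So $V\mapsto V(M)$ is a fibre functor, and $\Vect(B)$ is a neutral Tannakian category over~$\CC$.

\begin{definition}
The (linear) \emph{absolute Galois group} $\Gal(B)$ is the Tannaka group of $\Vect(B)$.
We set $\GG:=\Gal(\acl(b))$.
\end{definition}

The following is an instance of the relation between binding groups and Tannaka groups studied by Kamensky~\cite{kamensky}.

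\begin{lemma}
\label{binding}
Suppose $V\in\Vect(B)$ and~$e$ is a basis of~$V$ in~$M$.
The dual binding group of $\tp(e/B)$ is the image of $\Gal(B)$ in $\GL(V(M))$.
\end{lemma}

\begin{proof}
As in~\cite[Lemma~4.3]{mp}, the type is fundamental $\C$-internal and weakly $\C$-orthogonal.
Its set of realisations is $eH(\C)$, where the dual binding group $H\leq\GL_n$ is defined over~$\CC$.
Use~$e$ to identify a tensor construction on~$V(M)$ with the same construction on~$\CC^n$.
A subspace is $B$-definable exactly when it is unchanged on replacing~$e$ by another realisation of its type, that is, when it is $H$-stable.
So the two groups have the same stable subspaces, and they are equal by Chevalley's theorem.
\end{proof}

By~\cite[Proposition~6.3]{mp}, every fundamental $\C$-internal and weakly $\C$-orthogonal type over~$B$ with linear binding group arises in this way.
So $\Gal(B)$ is the inverse limit of these binding groups.
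Passing from~$b$ to $\acl(b)$ replaces a binding group by its identity component, and each object of $\Vect(\acl(b))$ is a summand of one defined over~$b$.
Hence~$\GG$ is the identity component of $\Gal(b)$.
Also, $\Vect(\acl(b))$ is the direct limit of the categories $\Mer(X')$, as~$X'$ runs through desingularised finite covers of~$X$.

Suppose~$P$ is a holomorphic principal $G$-bundle on~$X$, with~$G$ linear algebraic.
Write $V(P)$ for the vector bundle associated to a representation~$V$.
The tensor functor $V\mapsto V(P)$ gives a homomorphism $\rho_P:\Gal(b)\to G$, up to conjugacy.
We call its image~$H$ the \emph{Galois group of~$P$}.
The definable torsor in Lemma~\ref{binding} spreads out to a reduction~$P_H$ of~$P$ to~$H$ over a dense Zariski open set~$U$; see the proof of~\cite[Corollary~4.6]{mp}.
For every~$V$, the saturated subsheaves of $V(P)$ are, over this one set~$U$, the subbundles $V'(P_H)$ with $V'\subseteq V$ an $H$-stable subspace.

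\bigskip
\section{Characterising the algebraic case}
\label{sec:h90}

\noindent
In this section $a(X)$ is arbitrary.
Recall that a meromorphic connection on a germ of a curve has a finite multiset of \emph{exponents} in $z^{-1/N}\CC[z^{-1/N}]$, given by its formal decomposition.
They are invariant under meromorphic changes of frame and additive in exact sequences.
They all vanish exactly when the connection is regular.

\begin{fact}
\label{scaling}
Suppose $\V$ is a flat meromorphic bundle on~$X$ with poles along a divisor~$D$.
After a modification that is an isomorphism off~$D$, the divisor has simple normal crossings and the following holds.
For every real $\lambda>0$ there is a flat meromorphic bundle~$\V^\lambda$ of the same rank, of the form $\E\otimes\O(*D)$ with~$\E$ coherent, whose exponents along any curve germ not contained in~$D$ are~$\lambda$ times those of~$\V$.
\end{fact}

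Indeed, Kedlaya's resolution of turning points, which is valid for complex analytic varieties~\cite{kedlaya}, makes~$\V$ good.
Good flat meromorphic bundles are classified by local systems with Stokes structure~\cite{mochizuki,sabbah}.
Multiplying the irregular values by $\lambda>0$ does not alter the orderings that define a Stokes structure.
The resulting bundle~$\V^\lambda$ is the deformation constructed by Mochizuki in~\cite[Chapter~4]{mochizuki}, and~$\E$ is its Deligne--Malgrange lattice.

\begin{theorem}
\label{h90}
The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is Moishezon.
\item[(ii)] Every coherent sheaf on~$X$ has a meromorphic frame.
\item[(iii)] For every~$n$, every $b$-definable $\GL_n(\C)$-torsor has a $b$-definable point.
\end{itemize}
\end{theorem}

\begin{proof}
A definable $\GL_n(\C)$-torsor is the set of bases of a definable vector space, so (ii) and~(iii) are equivalent by Proposition~\ref{equiv}.
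These conditions are bimeromorphically invariant, and (i) implies~(ii) by GAGA.

Assume~(ii), and set $K:=\CC(X)$.
After a modification, the algebraic reduction is a holomorphic fibre space $f:X\to Y$, with~$Y$ a projective manifold and $\CC(Y)=K$.
Suppose, toward a contradiction, that its general fibre~$X_y$ has dimension $d>0$.

\begin{claim}
\label{fibres}
Suppose $D$ is a divisor with simple normal crossings on~$X$.
For very general~$y$,
\begin{itemize}
\item[(a)] every meromorphic function on~$X_y$ that is holomorphic off~$D$ is constant, and
\item[(b)] every finite-dimensional representation of $\pi_1(X_y\setminus D)$ is trivial.
\end{itemize}
\end{claim}

\begin{claimproof}
(a).
The meromorphic sections of $f_*\O(mD)$ lie in $\CC(X)=K$.
By GAGA this sheaf has rank one.
So $H^0(X_y,\O(mD))=\CC$ for all~$m$ when~$y$ is very general.

(b).
Choose a dense Zariski open $Y^\circ\subseteq Y$ over which $X^\circ:=f^{-1}(Y^\circ)\setminus D$ is topologically a fibre bundle, with fibre~$F$.
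Shrink~$Y^\circ$ to an Artin neighbourhood.
It is then aspherical, and its fundamental group is an iterated extension of finitely generated free groups.
In particular we have an exact sequence
$$1\to\pi_1(F)\to\pi_1(X^\circ)\to\pi_1(Y^\circ)\to1.$$
The group $\pi_1(F)$ is finitely generated.
If it has a nontrivial representation then, by Malcev's theorem, it has a proper subgroup~$N$ of finite index, which we may take to be characteristic.
Now $\pi_1(Y^\circ)$ is residually finite and good in the sense of Serre~\cite[I.2.6]{serre}.
So $\pi_1(X^\circ)/N$ has a subgroup of finite index meeting $\pi_1(F)/N$ trivially.
This gives a connected finite \'etale cover of~$X^\circ$ whose restriction to~$F$ is a union of copies of the nontrivial connected cover defined by~$N$.
By the Grauert--Remmert theorem it extends to a finite normal cover $q:X'\to X$.

Applying~(ii) to $q_*\O_{X'}$, we see that meromorphic functions on~$X'$ separate the points of a general fibre of~$q$.
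But these functions are algebraic over~$K$, so they are constant on the components of a general fibre of $X'\to Y$.
Each such component has degree greater than one over~$X_y$, which is a contradiction.
\end{claimproof}

Let~$\mathfrak a$ be the $K$-vector space of meromorphic vector fields on~$X$, and let $\g\subseteq\mathfrak a$ consist of those tangent to the fibres of~$f$, that is, those which kill~$K$.
Since every element of~$\mathfrak a$ preserves~$K$, we have $[\mathfrak a,\g]\subseteq\g$, and~$\g$ is a Lie algebra over~$K$.
By~(ii), there is a meromorphic frame $\xi_1,\dots,\xi_n$ of the tangent bundle such that $\xi_1,\dots,\xi_d$ is a basis of~$\g$.
Choose a divisor~$D$ off which it is a holomorphic frame.
On $\V:=\bigoplus_{j\leq d}\O(*D)\xi_j$, define a connection by
$$\nabla_{\xi_i}\xi_j:=[\xi_i,\xi_j]\qquad(i\leq n,\ j\leq d).$$
As~$\g$ kills~$K$, we get $\nabla_\xi\zeta=[\xi,\zeta]$ for all $\xi\in\mathfrak a$ and $\zeta\in\g$.
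So~$\nabla$ is flat, by the Jacobi identity.
We replace~$X$ by the modification given by Fact~\ref{scaling}.

We claim that $\g=[\g,\g]$.
Let~$\theta$ be a $K$-linear form on~$\g$ vanishing on $[\g,\g]$.
For very general~$y$ it defines a closed meromorphic $1$-form on~$X_y$, holomorphic off~$D$.
By Claim~\ref{fibres}(b) this form has no periods, so it is the differential of a holomorphic function on $X_y\setminus D$.
Laurent expansion along~$D$ shows that the function is meromorphic, and so it is constant by Claim~\ref{fibres}(a).
Hence $\theta=0$.

Next, for very general~$y$, the restriction of~$\V$ to~$X_y$ is irregular.
For its monodromy is trivial by Claim~\ref{fibres}(b).
If it were regular then its flat sections would be meromorphic~\cite{deligne}.
They would have constant coordinates in the frame $\xi_1,\dots,\xi_d$, by Claim~\ref{fibres}(a).
All the brackets of $\xi_1,\dots,\xi_d$ would then vanish on~$X_y$, whereas~$\g$ is nonzero and perfect.

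Finally, let~$W_\lambda$ be the space of meromorphic sections of~$\V^\lambda$.
By~(ii) it has dimension~$d$ over~$K$, and any basis is a meromorphic frame.
The connection makes~$W_\lambda$ a $K$-linear representation of~$\g$.
Since~$\g$ is perfect, its irreducible representations factor through its semisimple quotient.
So it has only finitely many semisimple representations of dimension~$d$, and there are $\lambda\neq\mu$ such that~$W_\lambda$ and~$W_\mu$ have the same composition factors.
Choose bases adapted to composition series.
For very general~$y$, the restrictions of~$\V^\lambda$ and~$\V^\mu$ to~$X_y$ then have block triangular connection matrices with the same diagonal blocks, up to order.

Take a general curve germ in~$X_y$ transverse to a component of $D\cap X_y$ along which~$\V$ is irregular.
Let~$\Phi$ be the multiset of exponents of~$\V$ on this germ.
We have shown that $\lambda\Phi=\mu\Phi$.
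As~$\Phi$ is finite and has a nonzero element, this is impossible.
\end{proof}

\bigskip
\section{Preliminaries on surfaces of algebraic dimension zero}
\label{sec:surfaces}

\noindent
From now on~$X$ is a K\"ahler surface with $a(X)=0$.
Its minimal model is a torus, which has no curves, or a K3 surface, whose curves are finitely many smooth rational curves forming an ADE configuration~\cite{bhpv}.
Write~$X^\circ$ for the complement of the curves in the minimal model.
Since reflexive sheaves on a surface are locally free, the objects of $\Mer(X)$ are represented by vector bundles.
A meromorphic homomorphism between vector bundles has its poles on curves, so \emph{it is holomorphic on~$X^\circ$}.
For the same reason, normal finite covers are \'etale over~$X^\circ$.

Campana~\cite{campana} shows that if a K\"ahler K3 surface with ADE singularities is not covered by a torus, \'etale in codimension one, then its smooth locus has finite fundamental group.
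The group~$\GG$ is unchanged by passing to a finite cover.
So we may assume that we are in one of two cases:
\begin{itemize}
\item[(T)]
$X$ is a torus.
Its finite covers are isogenies.
\item[(K)]
$X$ is a K3 surface and~$X^\circ$ is simply connected.
Then $\GG=\Gal(b)$.
\end{itemize}
Let~$A$ be the character group of~$\GG$.
Set $\Lambda:=0$ in case~(T), and $\Lambda:=H_2(X^\circ,\ZZ)$ in case~(K).

In case~(K), let~$\delta$ be the number of curves and~$\nu$ the Picard number.
The union of the curves has no first homology.
So~$\Lambda$ is their orthogonal complement in $H_2(X,\ZZ)$, which is a primitive sublattice of rank $22-\delta$.
Moreover, $H^2(X^\circ,\ZZ)=\Hom(\Lambda,\ZZ)$ is the quotient of $H^2(X,\ZZ)$ by the classes of the curves.
The characters of~$\GG$ are the objects of rank one, so~$A$ is the quotient of $\Pic(X)$ by the same classes.
Thus~$c_1$ identifies~$A$ with a primitive subgroup of $\Hom(\Lambda,\ZZ)$ of rank $\nu-\delta$.

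Suppose~$H$ is connected and reductive, and $\rho:\GG\to H$.
In case~(K), $\rho$ gives a tensor functor from representations of~$H$ to vector bundles on~$X^\circ$.
It is exact because~$H$ is reductive, so it defines a holomorphic $H$-bundle~$P_\rho$ on~$X^\circ$.
This bundle is definable, being cut out of a frame bundle by finitely many meromorphic tensors.
Its characteristic class is an element
$$\tau(\rho)\in H^2(X^\circ,\pi_1(H))=\Hom(\Lambda,\pi_1(H)).$$
In case~(T) we put $\tau(\rho):=0$.
If~$H$ is connected but not reductive, we define $\tau(\rho)$ using its reductive quotient, which has the same fundamental group.

\begin{lemma}
\label{lift}
Suppose $\widetilde H\to H$ is an isogeny of connected reductive groups.
Then $\rho:\GG\to H$ lifts to~$\widetilde H$ if and only if $\tau(\rho)$ takes values in $\pi_1(\widetilde H)$.
\end{lemma}

\begin{proof}
Let $F=\pi_1(H)/\pi_1(\widetilde H)$ be the kernel.
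In case~(T), $\rho$ comes from an $H$-bundle on a torus covering~$X$.
The obstruction to lifting this bundle lies in the second cohomology of the torus with coefficients in~$F$.
It is killed by pulling back along multiplication by~$|F|$.
So~$\rho$ always lifts.

In case~(K), the condition says that~$P_\rho$ lifts to a holomorphic $\widetilde H$-bundle~$\widetilde P$ on~$X^\circ$.
It is thus necessary.
Conversely, such a~$\widetilde P$ is a finite \'etale cover of~$P_\rho$, and so is definable by the Grauert--Remmert theorem.
The graph of the action of~$\widetilde H$ is a union of components of the preimage of the graph of the action of~$H$, so it too is definable.
The generic fibres of the bundles associated to~$\widetilde P$ give a tensor functor to $\Vect(b)$, and hence a lift of~$\rho$.
\end{proof}

In case~(T) it follows that~$A$ is divisible.
It is torsion-free because~$\GG$ is connected, and it contains $\Pic^0(X)$ modulo torsion.
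There are only~$\cont$ coherent sheaves on a compact manifold, up to isomorphism.
So~$A$ is then a $\QQ$-vector space of dimension~$\cont$.

\bigskip
\section{The unipotent radical}
\label{sec:unip}

\noindent
We first compute the cohomology of~$\GG$.
Part~(a) below is close to a theorem of Meinhardt and Partsch~\cite{meinhardt} on quotient categories of sheaves on projective varieties, and rests on the same use of Serre duality.

\begin{proposition}
\label{cohomology}
Suppose $V$ is a nonzero finite-dimensional representation of~$\GG$.
Then {\rm(a)}~$H^2(\GG,V)=0$, and {\rm(b)}~$H^1(\GG,V)$ has dimension~$\cont$.
\end{proposition}

\begin{proof}
These groups are the Yoneda extension groups in $\Vect(\acl(b))$.
In case~(T) we replace~$X$ by a finite cover over which the objects in question are defined.

(a).
Consider a $2$-extension in $\Mer(X)$.
Represent its middle arrow by a holomorphic map of vector bundles, twisting by a divisor if necessary.
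The $2$-extension is then the image of an exact sequence of coherent sheaves
$$0\to\K\to\F_1\to\F_0\to\Q\to0.$$
Its class in $\Mer(X)$ is unchanged if we replace~$\Q$ by a subsheaf of the same rank, and~$\F_0$ by the preimage.
By the Artin--Rees lemma, we may thus assume that~$\Q$ is torsion-free.
The space $\Hom(\K,\Q)$ is finite-dimensional, and each nonzero element is nonzero at a general point.
Multiplying~$\Q$ by the ideals of finitely many points, we arrange that $\Hom(\K,\Q)=0$.
The canonical bundle is trivial, so $\Ext^2(\Q,\K)=0$ by Serre duality.
Hence the extension~$\F_0$ of~$\Q$ by $\F_1/\K$ lifts to an extension of~$\Q$ by~$\F_1$, which is necessarily coherent.
So the $2$-extension is trivial.

(b).
Let~$V$ correspond to the vector bundle~$\E$.
For finite $Z\subset X^\circ$, with ideal~$I_Z$, there is an exact sequence
$$\Ext^1(I_Z,\E)\to\bigoplus_{x\in Z}\E xt^1(I_Z,\E)_x\to H^2(X,\E),$$
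in which each local term has dimension $\dim V$.
An extension of~$I_Z$ by~$\E$ defines a class in $H^1(\GG,V)$.
If this class vanishes then, on some finite cover, the extension has a meromorphic retraction onto~$\E$.
Over~$X^\circ$ the cover is \'etale and the retraction is holomorphic.
So all the local classes vanish.
Letting~$Z$ vary, we find that $H^1(\GG,V)$ has a subquotient of finite codimension in $\bigoplus_{x\in X^\circ}\CC^{\dim V}$.
Its dimension is therefore at least~$\cont$.
It is at most~$\cont$ by counting sheaves and maps.
\end{proof}

By the Levi decomposition~\cite{hm} we may write $\GG=\UU\rtimes R$, with~$\UU$ prounipotent and~$R$ proreductive.

\begin{corollary}
\label{unipotent}
The Lie algebra of~$\UU$ is $R$-equivariantly isomorphic to the completed free Lie algebra on $\prod_VV^{\cont}$, where~$V$ ranges over the irreducible representations of~$R$.
\end{corollary}

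\begin{proof}
For such~$V$ we have $H^i(\GG,V)=(H^i(\UU,\CC)\otimes V)^R$.
So $H^2(\UU,\CC)=0$, and each irreducible has multiplicity~$\cont$ in $H^1(\UU,\CC)$.
Dually, $\UU^\ab=\prod_VV^{\cont}$.
As~$R$ is proreductive, $\operatorname{Lie}(\UU)\to\UU^\ab$ has a continuous equivariant section.
A prounipotent group with vanishing~$H^2$ is free on any lift of a basis of its abelianisation~\cite{lm}.
\end{proof}

\bigskip
\section{Simple groups as Galois groups}
\label{sec:simple}

\noindent
Fix a simple group~$G$ of adjoint type, with Lie algebra~$\g$.
The \emph{type} of a $G$-bundle on~$X$ is its characteristic class in $H^2(X,\pi_1(G))$.
Our aim is to produce many bundles of each type with Galois group~$G$.

\medskip
\subsection{Enlarging the Galois group}
The construction is a holomorphic analogue of Taubes' grafting of instantons~\cite{taubes}.
Its point is that each graft leaves a residue, which any subobject of a nearby bundle must respect.

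\begin{proposition}
\label{graft}
Suppose $X$ is any torus or K3 surface with $a(X)=0$, and~$P$ is a holomorphic $G$-bundle on~$X$.
There are~$\cont$ holomorphic $G$-bundles~$P_t$ on~$X$, of the same type as~$P$, such that the homomorphisms $\rho_{P_t}:\Gal(b)\to G$ are surjective and have pairwise distinct kernels.
\end{proposition}

\begin{proof}
Let~$\theta^\vee$ be the coroot of the highest root.
It defines a grading $\g=\bigoplus_{j=-2}^2\g_j$, in which~$\g_2$ is spanned by a highest root vector~$\xi$.
The conjugates of~$\xi$ span~$\g$.

We begin with a local operation.
Take $x\in X$, a bidisc around~$x$ with coordinates $(z,w)$, and a trivialisation of~$P$ on it.
Let~$N$ be the blow-up of the bidisc at~$x$, with exceptional curve~$E$.
The $G$-bundle on~$N$ induced from $\O(E)$ by~$\theta^\vee$ is canonically trivial off~$E$, so it can be glued to $P|_{X\setminus\{x\}}$.
We call the result the \emph{graft} of~$P$ at~$x$.
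Its adjoint bundle on~$N$ is $\bigoplus_j\g_j\otimes\O(jE)$.
Now $H^1(N,\O(jE))$ vanishes for $j\leq1$ and is a line for $j=2$.
So the adjoint bundle has one-dimensional~$H^1$ on~$N$.
On $N\setminus E$, covered by $\{z\neq0\}$ and $\{w\neq0\}$, a generator is represented by the cocycle
\begin{equation}
\label{residue}
\xi/(zw).
\end{equation}
By changing the trivialisation we can replace~$\xi$ by any conjugate.

We graft twice.
The first time is to remove obstructions.
By Serre duality, $H^2$ of the adjoint bundle of a graft is dual to the space of sections of that bundle twisted by the canonical bundle, which is $\O(E)$.
By Hartogs' theorem, such a section comes from some $\sigma\in H^0(X,\Ad P)$.
Its component in~$\g_{-2}$ is a section of $\O(-E)$, so $\sigma(x)$ is orthogonal to~$\xi$ for the Killing form.
As $H^0(X,\Ad P)$ is finite-dimensional, grafting at finitely many suitable points gives a bundle~$P_1$ on a blow-up~$X_1$ with $H^2(X_1,\Ad P_1)=0$.

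Next, let~$H$ be the Galois group of~$P$.
Let~$P_H$ be the reduction over a Zariski open set~$U$ described at the end of Section~\ref{sec:vect}.
We may assume that $U\subseteq X^\circ$, and that~$U$ avoids the points already used.
Choose distinct points $x_1,\dots,x_m\in U$, frames $p_i\in(P_H)_{x_i}$, and conjugates $\xi_1,\dots,\xi_m$ of~$\xi$ that span~$\g$.
Graft~$P_1$ at each~$x_i$, in such a way that the cocycle~\eqref{residue} is $\xi_i/(zw)$ in a local trivialisation through~$p_i$.
We obtain a bundle~$\widetilde P_0$ on a blow-up $\pi:\widetilde X\to X_1$.

The sheaf $\pi_*\Ad\widetilde P_0$ has finite colength in $\Ad P_1$, so its~$H^2$ vanishes.
By the Leray sequence, $H^2(\widetilde X,\Ad\widetilde P_0)=0$, and $H^1(\widetilde X,\Ad\widetilde P_0)$ surjects onto the sum of the~$m$ local groups.
Choose a class that restricts to $\xi_i/(zw)$ near each~$x_i$.
Deformations being unobstructed, it is the Kodaira--Spencer class of a holomorphic family $(\widetilde P_t)$ over a disc~$\Delta$.

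\begin{claim}
\label{countable}
Suppose $V$ is a nontrivial irreducible representation of~$G$, and~$\W$ is a vector bundle on~$X$ that is a simple object of $\Mer(X)$.
There are only countably many $t\in\Delta$ for which there is a nonzero meromorphic map $\W\otimes L\to V(\widetilde P_t)$ for some $L\in\Pic(\widetilde X)$.
\end{claim}

\begin{claimproof}
We suppress pullbacks to~$\widetilde X$.
By twisting~$L$ we need only consider holomorphic maps.
If the claim fails, then uncountably many~$t$ occur with~$L$ in a single component~$T$ of $\Pic(\widetilde X)$.
The set of pairs $(t,L)\in\Delta\times T$ admitting a nonzero map is closed analytic, by semicontinuity.
Since~$T$ is compact, some irreducible component of this set surjects onto~$\Delta$.
So it contains an arc $s\mapsto(s^k,L_s)$, for some $k\geq1$.
By Grauert's direct image theorem there is a holomorphic family of maps
$$v(s):\W\otimes L_s\to V(\widetilde P_{s^k}).$$
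Dividing by a power of~$s$, we may assume that $v_0:=v(0)$ is nonzero.
Away from the exceptional curves, $(L_s)$ is the restriction of a family of line bundles on~$X$, for which we use the same notation.
By Hartogs' theorem, $v_0$ extends to a holomorphic map $\W\otimes L_0\to V(P)$ on~$X$.

Now work on a punctured bidisc around~$x_i$, where we trivialise~$\W$ and~$(L_s)$.
Modulo~$t^2$, the bundle~$\widetilde P_t$ has transition function $1+t\xi_i/(zw)$ between $\{z\neq0\}$ and $\{w\neq0\}$.
So, modulo~$s^{k+1}$, the expressions $v'$ and~$v''$ for $v(s)$ on these two sets satisfy
$$v'=\Big(1+\frac{s^k\xi_i}{zw}\Big)v''.$$
Taking coefficients of~$s^k$ gives $v'_k-v''_k=\xi_iv_0/(zw)$.
The Laurent series on the left contain no term in $z^{-1}w^{-1}$.
Hence
\begin{equation}
\label{killed}
\xi_i\,v_0(x_i)=0.
\end{equation}

As $\W\otimes L_0$ is simple, $v_0$ is generically an isomorphism onto a saturated subsheaf of $V(P)$.
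Over~$U$, that subsheaf is the subbundle $V'(P_H)$ for some nonzero $H$-stable $V'\subseteq V$.
The determinant of~$v_0$, as a map into this subsheaf, can vanish only along curves, and so not on~$U$.
Thus the image of $v_0(x_i)$, read in the frame~$p_i$, is~$V'$ for every~$i$.
By~\eqref{killed}, each~$\xi_i$ kills~$V'$, and so~$\g$ does.
This contradicts the choice of~$V$.
\end{claimproof}

By Chevalley's theorem, a proper closed subgroup of~$G$ stabilises a line in some nontrivial irreducible representation.
Applying the claim with $\W=\O$, and with each of the countably many~$V$, we find that~$\widetilde P_t$ has Galois group~$G$ for all but countably many~$t$.

Away from the exceptional curves, $\widetilde P_t$ is the restriction of a $G$-bundle~$P_t$ on~$X$.
Indeed, the reflexive hull of the direct image of $\Ad\widetilde P_t$ is a vector bundle, and the bracket extends to it.
Its Killing form is nondegenerate off a finite set, and so everywhere.
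This gives an $\operatorname{Aut}(\g)$-bundle, and the reduction to~$G$ extends across points.
Off a finite set, $P_t$ is topologically isomorphic to~$P$, so the two have the same type.

Finally, fix~$t'$ with $\rho_{P_{t'}}$ surjective, so that $\Ad P_{t'}$ is simple.
If $\rho_{P_t}$ is surjective with the same kernel, then $\Ad P_t\cong\Ad P_{t'}$ in $\Mer(X)$.
By the claim, with $V=\g$ and $\W=\Ad P_{t'}$, there are only countably many such~$t$.
So~$\cont$ distinct kernels occur.
\end{proof}

\medskip
\subsection{Realising all types}
For K3 surfaces we need a bundle of each type to start from.
We follow the twistor method by which Huybrechts and Schr\"oer~\cite{hs} constructed Azumaya algebras, with Proposition~\ref{graft} supplying the stable bundles.

\begin{lemma}
\label{types}
Suppose $X$ is a K3 surface.
Every $w\in H^2(X,\pi_1(G))$ is the type of a holomorphic $G$-bundle on~$X$.
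\end{lemma}

\begin{proof}
First let $G=\PGL_n$.
Lift~$w$ to $c\in H^2(X,\ZZ)$ with $c^2<0$.
If $c=c_1(L)$ for a line bundle~$L$, we projectivise $L\oplus\O^{n-1}$.
Otherwise $c\cdot\sigma\neq0$, where~$\sigma$ is the holomorphic $2$-form.
Take a very general K\"ahler class~$\omega$, and the hyperk\"ahler metric given by Yau's theorem.
Set $W:=\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma,\omega\rangle$.
The twistor family of this metric contains a complex structure~$X'$ whose period plane is $W\cap c^\perp$; see~\cite[Chapter~7]{huybrechts}.

An integral class~$v$ is of type $(1,1)$ on~$X'$ if and only if $v-rc$ is orthogonal to~$W$ for some real~$r$.
Such an~$r$ is determined by $v\cdot\sigma=r\,c\cdot\sigma$, independently of~$\omega$, and $v-rc$ is then of type $(1,1)$ on~$X$.
As~$\omega$ is very general, this forces $v=rc$.
So $\Pic(X')$ has rank one, contains~$c$, and is negative definite.
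In particular $a(X')=0$, and~$X'$ carries a $G$-bundle of type~$w$.

By Proposition~\ref{graft}, $X'$ carries a bundle~$P'$ of type~$w$ with Galois group~$G$.
Then $\Ad P'$ has no subsheaves of intermediate rank, so it is stable for every K\"ahler class.
By the Donaldson--Uhlenbeck--Yau theorem~\cite{uy}, it has a Hermite--Einstein connection for our metric, with Einstein constant zero.
Holomorphic tensors are parallel for this connection.
In particular the bracket is, so the connection comes from one on~$P'$.
Its curvature is anti-self-dual, and hence of type $(1,1)$ for every complex structure in the twistor family.
It therefore makes the underlying smooth bundle holomorphic on~$X$.

In general, iterating the construction of Borel and de Siebenthal~\cite{bds} gives a connected semisimple subgroup $H\leq G$ of maximal rank whose factors are all of type~$A$.
The map $\pi_1(H)\to\pi_1(G)$ is surjective.
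We have $H^2(X,F)=H^2(X,\ZZ)\otimes F$ for every finite abelian~$F$, and $H^2(X,\ZZ)$ is free.
So~$w$ lifts to some $w_H\in H^2(X,\pi_1(H))$, and this group embeds in $H^2(X,\pi_1(H^\ad))$.
By the first part, there is an $H^\ad$-bundle whose type is the image of~$w_H$.
It lifts to an $H$-bundle of type~$w_H$, which induces the required $G$-bundle.
\end{proof}

\begin{corollary}
\label{simple}
In both cases {\rm(T)} and~{\rm(K)}, for each $w:\Lambda\to\pi_1(G)$, the surjections $\rho:\GG\to G$ with $\tau(\rho)=w$ have exactly~$\cont$ distinct kernels.
\end{corollary}

\begin{proof}
In case~(K), extend~$w$ to $H_2(X,\ZZ)$, in which~$\Lambda$ is primitive, and apply Lemma~\ref{types} and Proposition~\ref{graft}.
In case~(T), apply Proposition~\ref{graft} to the trivial bundle.
Two surjections $\Gal(b)\to G$ with distinct kernels are jointly surjective onto $G\times G$, by Goursat's lemma.
They remain so on the identity component~$\GG$.
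The upper bound comes from counting sheaves.
\end{proof}

\bigskip
\section{The structure theorem}
\label{sec:structure}

\noindent
We now assemble the pieces.
Let
$$\widetilde R:=\DD(A\otimes\QQ)\times\prod_S\ \prod_{w:\Lambda\to Z(S)}S^{\cont},$$
where~$S$ ranges over the simply connected simple groups, up to isomorphism.
Map~$\Lambda$ to the centre of~$\widetilde R$ as follows.
On each factor indexed by~$w$, use~$w$.
On the first factor, send~$\lambda$ to the character $a\mapsto\exp(2\pi i\langle a,\lambda\rangle)$ of $A\otimes\QQ$.
The image lies in a profinite subgroup.
Its closure is a copy of~$\widehat\Lambda$, since every homomorphism from~$\Lambda$ to a finite cyclic group occurs among the~$w$.

\begin{theorem}
\label{structure}
In both cases {\rm(T)} and~{\rm(K)}, we have $\GG=\UU\rtimes R$, where $R\cong\widetilde R/\widehat\Lambda$ and~$\UU$ is the free prounipotent group on $\prod_VV^{\cont}$, with~$V$ ranging over the irreducible representations of~$R$.
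\end{theorem}

\begin{proof}
By Corollary~\ref{unipotent}, it remains to identify~$R$.
Let $\rho_i:\GG\to G_i$, for $i\in I$, be the simple adjoint quotients, one for each kernel.
Let~$S_i$ be the universal cover of~$G_i$, so that $\pi_1(G_i)=Z(S_i)$.
By Goursat's lemma, the map
$$\GG\to R_0:=\DD(A)\times\prod_{i\in I}G_i$$
is surjective.
By Corollary~\ref{simple}, each isomorphism class of pairs $(S,w)$ occurs~$\cont$ times among the pairs $(S_i,\tau(\rho_i))$.
So we may identify $\DD(A\otimes\QQ)\times\prod_iS_i$ with~$\widetilde R$, in such a way that the $i$th component of $\Lambda\to\widetilde R$ is $\tau(\rho_i)$.

Let~$\Pi$ be the kernel of $\widetilde R\to R_0$, which is a profinite group containing~$\widehat\Lambda$.
The connected finite covers of~$R_0$ are the groups $\widetilde R/\Pi'$, with $\Pi'\leq\Pi$ open.
Every connected reductive group~$H$ is a finite cover of $H^\ab\times H^\ad$.
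It follows that~$R$ is the inverse limit of those $\widetilde R/\Pi'$ to which $\GG\to R_0$ lifts.
Each of these covers is pulled back from an isogeny of algebraic groups.
So Lemma~\ref{lift} applies, and says that a lift exists exactly when~$\Pi'$ contains the image of~$\Lambda$.
Hence $R=\widetilde R/\widehat\Lambda$.
\end{proof}

\begin{corollary}
Two surfaces in case~{\rm(K)} have isomorphic absolute Galois groups if and only if they have the same number of curves and the same Picard number.
In particular, two K3 surfaces without curves have tensor equivalent categories of holomorphic vector bundles if and only if their Picard numbers agree.
\end{corollary}

\begin{proof}
The group depends only on the lattice $\Hom(\Lambda,\ZZ)$ and its primitive subgroup~$A$, and so only on their ranks $22-\delta$ and $\nu-\delta$.
Conversely, $A$ is the character group of~$\GG$, and~$\widehat\Lambda$ is the kernel of the universal cover of~$R$.
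When there are no curves, $\Mer(X)$ is equivalent to the category of vector bundles and holomorphic maps.
\end{proof}

Let~$F$ be the free proalgebraic group on~$\cont$ generators, in the sense of Wibmer~\cite{wibmer}.
A homomorphism from~$F$ to a linear algebraic group~$H$ is the same as a family of elements of $H(\CC)$, indexed by the generators, of which all but finitely many are trivial.

\begin{corollary}
\label{free}
In case~{\rm(T)}, $\GG$ is isomorphic to the identity component~$F^0$ of~$F$.
\end{corollary}

\begin{proof}
In case~(T), the proof of Theorem~\ref{structure} uses only the following properties of the connected group~$\GG$:
the conclusions of Proposition~\ref{cohomology}; that homomorphisms lift along isogenies; that the character group has rank~$\cont$; and that each simple adjoint group is a quotient with exactly~$\cont$ kernels.
We check these for~$F^0$.

Homomorphisms from~$F$ lift along any surjection of linear algebraic groups.
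The same then holds for an open subgroup $F'\leq F$: induce a homomorphism $F'\to H'$ to one from~$F$ into a wreath product of~$H'$, lift it, and restrict.
It holds for~$F^0$ as well, since a homomorphism from~$F^0$ to an algebraic group extends to an open subgroup.
This gives the vanishing of~$H^2$ and the lifting along isogenies.

A nonzero representation~$V$ of~$F^0$ extends to some~$F'$, and $H^1(F^0,V)$ contains $H^1(F',V)=H^1(F,\operatorname{Ind}V)$.
The latter has dimension~$\cont$, because cocycles on~$F$ are the finitely supported families of vectors.
Sending single generators to an element of infinite order in~$\CC^*$ gives~$\cont$ independent characters.
Sending disjoint pairs of generators to a pair generating a Zariski dense subgroup of~$G$ gives~$\cont$ quotients isomorphic to~$G$.
The upper bounds follow from $\dim\CC[F]=\cont$.
\end{proof}

Together with the reduction in Section~\ref{sec:surfaces}, this proves Theorem~\ref{B}.

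\bigskip
\section{An application to embedding problems}
\label{sec:embedding}

\noindent
Write $X^*(H)$ for the character group of~$H$.

\begin{proof}[Proof of Theorem~\ref{C}]
In case~(K) the condition is necessary, as we see by taking the characteristic class of a surjective lift.
So assume that we are in case~(T), or in case~(K) with a lift $\tau:\Lambda\to\pi_1(H)$ as in the statement.

Suppose first that~$H$ is reductive.
The embedding $X^*(H')\to A$ given by~$\rho'$ extends to an embedding $X^*(H)\to A$.
In case~(K) we use the transpose of~$\tau$, and in case~(T) the fact that~$A$ is an infinite-dimensional $\QQ$-vector space.
The group~$H^\ad$ is the product of $H'^{\,\ad}$ and some further simple factors.
By Corollary~\ref{simple}, we can map~$\GG$ onto each further factor with the class prescribed by~$\tau$, using kernels distinct from one another and from those already in use.
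This gives a surjection $\GG\to H^\ab\times H^\ad$, which lifts to a surjection $\rho:\GG\to H$ by Lemma~\ref{lift}.
The composite $\GG\to H\to H'$ agrees with~$\rho'$ in $H'^{\,\ab}\times H'^{\,\ad}$.
The two therefore differ by a homomorphism to a finite central subgroup, and are equal since~$\GG$ is connected.

In general, let~$L$ and~$L'$ be the reductive quotients of~$H$ and~$H'$.
We have just lifted $\GG\to L'$ to a surjection $\GG\to L$.
Any common quotient of~$H'$ and~$L$ is reductive, so $\GG\to H'\times_{L'}L$ is surjective by Goursat's lemma.
The map $H\to H'\times_{L'}L$ is surjective with unipotent kernel.
By induction on the dimension of that kernel, we are reduced to the case where the kernel of $H\to H'$ is a vector group~$V$ on which~$H'$ acts irreducibly.

A lift exists because $H^2(\GG,V)=0$.
If it is not surjective then its image meets~$V$ trivially, so that $H=V\rtimes H'$.
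Now $H^1(H',V)$ is finite-dimensional and $H^1(\GG,V)$ is not.
Take the lift defined by a cocycle whose class is not inflated from~$H'$.
Its image meets~$V$ nontrivially, and hence contains~$V$.
\end{proof}

Taking~$H'$ trivial tells us which groups occur over a given surface.

\begin{corollary}
In case~{\rm(T)}, every connected linear algebraic group is a binding group over $\acl(b)$.
In case~{\rm(K)}, a connected linear algebraic group~$H$ is one if and only if $X^*(H)$ has rank at most $\nu-\delta$.
\end{corollary}

\begin{proof}
The map $\pi_1(H)\to\Hom(X^*(H),\ZZ)$ is surjective and~$\Lambda$ is free.
So every embedding $X^*(H)\to A$ is the transpose of some $\Lambda\to\pi_1(H)$.
\end{proof}

We end with two problems that our methods leave open.
The proof of Claim~\ref{countable} uses the compactness of $\Pic^0(X)$, which fails for surfaces of class~VII.
The proof of Claim~\ref{fibres} uses the absence of finite covers that are nontrivial along the fibres of the algebraic reduction.

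\begin{question}
What is~$\GG$ for a non-K\"ahler surface of algebraic dimension zero?
\end{question}

\begin{question}
Suppose every $\acl(b)$-definable $\C$-vector space has a basis in $\acl(b)$.
Must~$X$ be Moishezon?
\end{question}

\end{document}
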